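\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
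\newcommand{\ii}{\mathtt{i}}
\newcommand{\HH}{\mathrm{H}^\bullet}
\newcommand{\KC}{\mathrm{K}_0(X)_{\bC}}
\newcommand{\DCoh}{\mathcal{D}^b}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[NMMP for Grassmannians and quadrics]{A short proof of the noncommutative minimal model conjecture for Grassmannians and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karube, Robotis and Zuliani showed that the quantum cohomology central charge of a Grassmannian or a smooth quadric lifts to quasi-convergent paths of stability conditions, which start in the geometric region after an isomonodromic continuation of the quantum connection. We give a short proof that avoids this continuation, the Gamma II conjecture, and resolutions of the diagonal. The paths start in the geometric region already for parameters arbitrarily close to the origin, and they extend continuously across Stokes directions. The main tool is an elementary construction of stability conditions from an exceptional collection with widely separated masses and arbitrary phases.
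\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A path in Bridgeland's space of stability conditions $\Stab(X)$ \cite{Br} that degenerates in a controlled way determines a semiorthogonal decomposition of $\DCoh(X)$ \cite{HLJR}. Halpern-Leistner's noncommutative minimal model program \cite{HL} predicts that quantum cohomology supplies such \emph{quasi-convergent} paths. Karube--Robotis--Zuliani turned this prediction into a precise conjecture for Fano varieties, and proved it for Grassmannians and quadrics \cite[Thm.~E = Thm.~4.2]{KRZ}. This note gives a simpler proof of their theorem.

\subsubsection*{Recollection of the conjecture}
Let $X$ be a Fano variety of dimension $d$, and let $B\subset\HH(X)$ be a connected open neighborhood of $0$ on which the quantum product $\star_\tau$ converges. Iritani \cite{Ir} attaches a central charge $\cZ^\tau_w$ to $\tau\in B$ and a point $w$ of the universal cover of $\bC^*$. Let $u_1,\dots,u_N$ be the eigenvalues of the Euler operator $\cE_\tau\star_\tau(-)$, and let $\sB\subset B$ be the locus where they are distinct. Throughout, we write
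\[
 w=te^{\ii\varphi},\qquad x_j=-e^{-\ii\varphi}u_j .
\]
The pair $(\tau,\varphi)$ is \emph{admissible} if distinct values of $x_j$ have distinct real parts and distinct imaginary parts.

Conjecture 2 of \cite{KRZ} has three parts. Part (A) asks for a holomorphic lift of $\cZ^\tau_w$ to $\Stab(X)$ that is quasi-convergent as $t\to0$, with one semiorthogonal factor for each eigenvalue. Part (B) asks that the lift vary continuously with $(\tau,\varphi)$, and that the decomposition change by mutations. Part (C) asks that, over some isomonodromic deformation of the quantum connection, the paths start at \emph{geometric} stability conditions, for which all skyscraper sheaves are stable of the same phase.

\subsubsection*{Overview}
The objects one wants to make stable have $\log\cZ^\tau_w= x_j/t+O(\log t)$. The usual constructions \cite{Mac,CP} require their phases to increase along an exceptional collection, so the collection is dictated by the numbers $\Im x_j$. Geometric stability conditions, however, come from Kapranov's collection. In \cite{KRZ} the two collections are made to agree by continuing the quantum connection to the universal cover of a configuration space and braiding the eigenvalues.

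We use the numbers $\Re x_j$ instead. They make the masses exponentially far apart, and once the masses are far apart, no condition on the phases is needed (Proposition~\ref{P:type}). We may therefore use Kapranov's collection directly, near $\tau=0$. The mutations then take place along the path as $t\to 0$. The same proposition carries the lift across Stokes directions.

\subsubsection*{Results}

\begin{introthm}\label{T:main}
Let $X$ be a finite product of Grassmannians and smooth quadrics. Every neighborhood of $0\in\HH(X)$ contains an open ball $U\subset\sB$ for which there are a sector $\sS\subset\bC^*$, constants $\rho>\epsilon>0$, and a holomorphic map
\[
 U\times(\sS\cap\{|w|<\rho+\epsilon\})\longrightarrow\Stab(X),\qquad(\tau,w)\longmapsto\sigma^\tau_w=(\cZ^\tau_w,\cP^\tau_w),
\]
with the following properties.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For $\tau\in U$ and each direction $\varphi$ of $\sS$, the pair $(\tau,\varphi)$ is admissible and $\sigma^\tau_{te^{\ii\varphi}}$ is quasi-convergent as $t\to0$. The induced decomposition is $\DCoh(X)=\langle\cD_{u_j}\rangle$, ordered by increasing $\Im x_j$, and each factor is generated by an exceptional object. For every limit semistable $F\in\cD_{u_j}$ there is $C_F\in\bC^*$ with
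\[
 \cZ^\tau_{te^{\ii\varphi}}(F)\sim C_F\,(2\pi t)^{d/2}\exp(-e^{-\ii\varphi}u_j/t).
\]
\item Let $(\tau_s,\varphi_s)_{s\in[0,1]}$ be any path in $\sB\times\bR$ starting at such a pair. For some $\delta>0$, the lift extends to a continuous family $\sigma_{s,t}$ on $[0,1]\times(0,\delta)$ with central charges $\cZ^{\tau_s}_{te^{\ii\varphi_s}}$. Whenever $(\tau_s,\varphi_s)$ is admissible, $t\mapsto\sigma_{s,t}$ has the properties in \textup{(A)}, and its decomposition is a mutation of the initial one.
\item The stability condition $\sigma^\tau_w$ is geometric for all $\tau\in U$ and $w\in\sS$ with $\rho-\epsilon<|w|<\rho+\epsilon$. The decomposition in \textup{(A)} is the same for all $\tau\in U$ and all directions of $\sS$.
\end{enumerate}
\end{introthm}

This gives all of \cite[Conj.~2]{KRZ} for $X$, with the big quantum connection over $U$ as the isomonodromic deformation. It also contains \cite[Thm.~A]{KRZ}, the existence of geometric stability conditions on quadrics and products of Grassmannians. We do not treat the results of \cite{KRZ} on cubics, Hilbert schemes, or weighted projective stacks.

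From quantum cohomology we use the asymptotically exponential flat sections of \cite{GGI}, the Gamma I theorem for projective spaces and quadrics, and the quantum Satake isomorphism. These are stated in Section~\ref{S:quantum}, and none of them involves stability conditions. The Gamma II theorems, the gluing theorem of \cite{CP}, and the continuation in \cite[\S3.3]{KRZ} are not needed.

\subsubsection*{Related work}
The closest earlier work is \cite{KRZ}, from which we take two ideas: the last step of Lemma~\ref{L:geometric}, and the adjustment of phases at one small radius by perturbing the $u_j$. Before that, Halpern-Leistner \cite{HL} treated $\bP^1$. Zuliani \cite{Zu} treated projective spaces, obtaining a geometric start for a suitable fundamental solution; see \cite{WZ} for an equivariant version. Li \cite{Li} has since constructed geometric stability conditions on all smooth projective varieties, and \cite{GRRZ} discusses full support. Those results do not concern $\cZ^\tau_w$.

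The hearts in Proposition~\ref{P:type} are those given by recollement \cite{BBD,Bez}. Masses on different scales also underlie the partial compactifications of \cite{BPPW,HLR}. Proposition~\ref{P:kapranov} is implicit in \cite[\S\S5--6]{GGI} and \cite[\S6]{HK}; see also \cite{TV} for projective spaces.

\section*{Notation and conventions}

\begin{center}
\begin{tabular}{@{}ll@{}}
$\Hom^m(E,F)$ & $\Hom(E,F[m])$\\
$\chi$ & the Euler form, extended bilinearly to $\KC$\\
$\bH_c$ & the open half-plane $\{re^{\ii\pi\theta}:r>0,\ c<\theta<c+1\}$\\
$\cP(I)$ & the extension closure of the semistable objects with phase in $I$\\
$\cO_p$ & the skyscraper sheaf of a closed point $p\in X$
\end{tabular}
\end{center}
\medskip

An object is \emph{built from} a list of objects if it is an iterated extension of them in some order. All our varieties have full exceptional collections, so $\mathrm{K}_0(X)\cong\bZ^N$ embeds in $\HH(X)$, and the support property refers to this full lattice. The space $\Stab(X)$ is Hausdorff, and the central charge is a local biholomorphism on it \cite{Br,Bay}. An ordered basis $(v_j)$ of $\KC$ is \emph{exceptional} if $\chi(v_j,v_j)=1$, and $\chi(v_j,v_i)=0$ whenever $v_j$ comes after $v_i$.

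\section{Construction of stability conditions}\label{S:stab}

This section uses only exceptional collections. Its main result is Proposition~\ref{P:type}.

\subsection{Finite length hearts}
A family $(T_1,\dots,T_r)$ is \emph{simple-minded} if $\Hom^{<0}(T_i,T_j)=0$ and $\dim\Hom(T_i,T_j)=\delta_{ij}$ for all $i,j$. The next lemma is standard; compare the sorting argument in \cite{Th}.

\begin{lem}\label{L:heart}
The extension closure $\cA$ of a simple-minded family $(T_i)$ is the heart of a bounded t-structure on the triangulated category it generates. It has finite length, with simple objects $T_i$. If $F$ is built from a list of shifts $T_i[m]$, then its truncation $\tau_{\le0}F$ is built from a sublist whose members have $m\ge0$.
\end{lem}

\begin{proof}
Suppose that in a filtration of $F$ the factor $T_i[m]$ is followed by $T_j[m']$ with $m<m'$. The connecting map $T_j[m']\to T_i[m+1]$ is zero or an isomorphism, so the two factors can be exchanged or cancelled. After finitely many steps the shifts are non-increasing. Hence $\cA$ is a heart by \cite[Lem.~3.2]{Br}, and the last claim follows. A non-zero subobject of $T_i$ contains some $T_j$, and the inclusion $T_j\to T_i$ is an isomorphism. So $T_i$ is simple.
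\end{proof}

Suppose the $T_i$ generate $\DCoh(X)$ and $Z(T_i)\in\bH_c$ for all $i$. By \cite[Prop.~5.3]{Br}, there is a stability condition $(Z,\cA)$ with $\cP(c,c+1]=\cA$, and the $T_i$ are stable for it. The support property holds because $\Im(e^{-\ii\pi c}Z)$ is at least a positive multiple of the length on $\cA$.

\subsection{Geometric stability conditions}

\begin{defn}
A full exceptional collection $K$ on $X$ is \emph{of Kapranov type} if it is simple-minded, its last member $K_*$ is a line bundle, and every other member has the form $G[\nu]$ with $G$ a vector bundle and $1\le\nu\le d$.
\end{defn}

\begin{lem}\label{L:geometric}
The heart $\cA$ generated by such a collection contains every $\cO_p$. A stability condition $(Z,\cA)$ is geometric if $\phi(\cO_p)<\phi(K_j)$ for all $K_j\ne K_*$.
\end{lem}

\begin{proof}
We begin with an amplitude argument in the style of \cite{BP}. The group $\Hom^m(G[\nu],\cO_p)$ vanishes unless $m=\nu$, and $\Hom^m(\cO_p,G[\nu])$ vanishes unless $m=d-\nu$. So there are no maps of negative degree between $\cO_p$ and $\cA$ in either direction, which forces $\cO_p\in\cA$. Also, $K_*$ is the only simple object with a non-zero map to $\cO_p$, and its multiplicity in $\cO_p$ is $\chi(K_*,\cO_p)=1$. The quotient of $\cO_p$ by a non-zero proper subobject is therefore built from the $K_j\ne K_*$, and has larger phase than $\cO_p$. Finally, all $\cO_p$ have the same class.
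\end{proof}

\begin{ex}\label{E:kapranov}
We recall the full exceptional collections of \cite{Kap}. Since sheaves have no negative Ext groups, the indicated shifts are of Kapranov type.
\begin{enumerate}
\item On $\Gr(k,n)$, let $V$ be the tautological subbundle. Take the Schur powers $\mathbf S^\alpha V$, for $\alpha$ in the $k\times(n-k)$ rectangle, in order of decreasing $|\alpha|$. Those with equal $|\alpha|$ are mutually orthogonal. We use $\mathbf S^\alpha V[|\alpha|]$.
\item On the $n$-dimensional quadric $Q^n$, take $(\Sigma_{(\pm)},\cO,\dots,\cO(n-1))$. Here $\Sigma_{(\pm)}$ denotes one spinor bundle for $n$ odd, and two mutually orthogonal ones for $n$ even. For $0\le a\le n-1$, Serre duality lets us move the last $a$ terms to the front. We use
\[
 \cO(-a)[n],\ \dots,\ \cO(-1)[n-a+1],\ \ \Sigma_{(\pm)}[n-a],\ \ \cO[n-a-1],\ \dots,\ \cO(n-a-1).
\]
\end{enumerate}
Being of Kapranov type is preserved by twisting with a line bundle. By the K\"unneth formula, it is also preserved by exterior products, ordered lexicographically.
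\end{ex}

\subsection{Separated masses}

\begin{setup}\label{Set:E}
Fix a full exceptional collection $E=(E_1,\dots,E_N)$ and put $\cD_{\le j}=\langle E_1,\dots,E_j\rangle$. A family $L=(L_j)$ is \emph{triangular over $E$} if there are exact triangles
\[
 F_j\to E_j\to L_j\qquad\text{with }F_j\in\cD_{\le j-1}.
\]
For $z\in\bC^N$, write $\phi_j=\Im z_j/\pi$. Given a real number $c\notin\bigcup_j(\phi_j+\bZ)$, define integers $k_j$ by $c<\phi_j+k_j<c+1$.
\end{setup}

\begin{defn}
A stability condition $(Z,\cP)$ has \emph{type $z$} if $Z(E_j)=e^{z_j}$ for all $j$ and, for some $c$ and some triangular $L$, the family $T_j=L_j[k_j]$ is simple-minded and lies in $\cP(c,c+1)$.
\end{defn}

In this case $\cP(c,c+1]$ contains the heart generated by the $T_j$, and so equals it.

\begin{prop}\label{P:type}
In Setup~\ref{Set:E}:
\begin{enumerate}
\item There is at most one stability condition $\sigma(z)$ of type $z$. It exists on an open subset of $\bC^N$ and depends holomorphically on $z$.
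\item There is $R>0$, depending only on $E$, such that $\sigma(z)$ exists whenever
\begin{equation}\label{E:separated}
 \Re(z_j-z_i)>R\quad\text{or}\quad\Im(z_j-z_i)>R\qquad\text{for each pair }i<j.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $(Z,\cP)$ have type $z$, with data $(c,L)$. For $i<j$ and $m<0$ we have
\[
\Hom^m(F_j[k_j],T_i)=\Hom^{m+1}(T_j,T_i)=0.
\]
Thus $F_j[k_j]$ is built from non-negative shifts of $T_1,\dots,T_{j-1}$. By induction on $j$, the non-negative shifts of the $T_j$ and of the $E_j[k_j]$ have the same extension closure. In other words, $\cP(c,\infty)$ is the extension closure of $\{E_j[m]:\phi_j+m>c\}$.

Let $(Z,\cP')$ also have type $z$, with data $(c',L')$. We may shift $c'$ so that $c\le c'<c+1$. Then $\cP(c+1,\infty)\subset\cP'(c',\infty)\subset\cP(c,\infty)$. Hence $\cA'=\cP'(c',c'+1]$ is the tilt of $\cA=\cP(c,c+1]$ at the torsion pair $(\cA\cap\cA',\cA\cap\cA'[-1])$; see \cite[Lem.~1.1.2]{Pol}. As the central charges agree, non-zero objects of the first class have phase in $(c',c+1]$, and those of the second have phase in $(c,c']$. The classes are closed under quotients and subobjects respectively, so they lie in $\cP(c',c+1]$ and $\cP(c,c']$. Therefore $\cA'=\cP(c',c'+1]$ and $\cP'=\cP$.

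For fixed $(c,L)$, the conditions $c<\phi_j+k_j<c+1$ and $T_j\in\cP(c,c+1)$ are open. So the local deformation of $\sigma(z)$ with $Z(E_j)=e^{z'_j}$ has type $z'$, which proves the remaining claims.

(2) Choose $c$ at distance at least $1/2N$ from every $\phi_j+\bZ$. We construct $L_j$ inductively. Suppose $T_1,\dots,T_{j-1}$ is simple-minded, so that it defines a t-structure on $\cD_{\le j-1}$. Let $P_j\to E_j$ be the counit of the right adjoint to the inclusion of $\cD_{\le j-1}$, and set
\[
 F_j[k_j]=\tau_{\le0}(P_j[k_j]),\qquad L_j=\Cone(F_j\to E_j).
\]
For $i<j$ and $m\le0$ we get
\[
 \Hom^m(T_i,T_j)=\Hom^m\big(T_i,\tau_{>0}(P_j[k_j])\big)=0,\qquad
 \Hom^m(T_j,T_i)=\Hom^{m-1}(F_j[k_j],T_i)=0 .
\]
The first identity gives $\Hom^{\le0}(F_j,L_j)=0$. Hence, for $m\le0$,
\[
\Hom^m(L_j,L_j)=\Hom^m(E_j,L_j)=\Hom^m(E_j,E_j).
\]
So $T_1,\dots,T_j$ is simple-minded.

It remains to show that $Z(T_j)\in\bH_c$. The object $P_j$ does not depend on $z$, and is built from finitely many shifts of $E_1,\dots,E_{j-1}$. Each $E_i$ is built from $F_i$ and $L_i$. By induction and Lemma~\ref{L:heart}, there is $M$, depending only on $E$, such that $F_j$ is built from at most $M$ objects $L_i[m]$ with
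\[
 i<j,\qquad |m|\le M,\qquad m+k_j\ge k_i .
\]
For each such $i$ we have $\phi_j-\phi_i<k_i-k_j+1\le M+1$. Choose $R\ge\pi(M+1)$ with $2Me^{-R}<\sin(\pi/2N)$. Then \eqref{E:separated} forces $\Re(z_j-z_i)>R$ for these $i$. Inductively $|Z(L_i)|\le2|e^{z_i}|$, so
\[
 |Z(L_j)e^{-z_j}-1|=|Z(F_j)e^{-z_j}|\le2Me^{-R}<\sin(\pi/2N).
\]
By the choice of $c$, this gives $Z(T_j)\in\bH_c$.
\end{proof}

\subsection{Reordering by mutations}\label{SS:reorder}
Let $\prec$ be a total order on $\{1,\dots,N\}$. Fix a sequence of adjacent transpositions that leads from the usual order to $\prec$ and exchanges no pair twice. When $i<j$ are exchanged, keep the object $G_i$ with label $i$, and replace $G_j$ by its left mutation $\Cone(\RHom(G_i,G_j)\otimes G_i\to G_j)$. This turns $E$ into a full exceptional collection $E^\prec$, ordered by $\prec$, which is triangular over $E$. Since the relation ``$i<j$ and $j\prec i$'' is transitive,
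\begin{equation}\label{E:reorder}
 [E^\prec_j]-[E_j]\ \in\ \Span\{[E_i]:i<j,\ j\prec i\}=\Span\{[E^\prec_i]:i<j,\ j\prec i\}.
\end{equation}
Mutations are invertible, so every full exceptional collection ordered by $\prec$ is of the form $E^\prec$. The same recipe defines $v^\prec$ for an exceptional basis $v$ of $\KC$.

\section{Asymptotics of flat sections}\label{S:quantum}

From now on $X$ is as in Theorem~\ref{T:main}. We recall the facts we need about its quantum connection, and deduce the asymptotics of a collection of Kapranov type.

\subsection{Quantum cohomology}
The product $\star_0$ is semisimple \cite{GGI,HK}; for products of varieties, use the quantum K\"unneth formula \cite{Beh}. This implies that $\star_\tau$ converges near $0$ \cite{Cot}. Near any semisimple point the eigenvalues $u_j$ are holomorphic coordinates \cite[\S2.4]{GGI}. Let $\psi_j$ be the corresponding idempotents, and $\Psi_j=\psi_j/\sqrt{(\psi_j,\psi_j)}$ the resulting orthonormal basis for the Poincar\'e pairing. Note that $\int_X\Psi_j\ne0$, because $\int_X\psi_j=(\psi_j,\psi_j)$.

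Let $\mu$ be the grading operator and $\Phi^\tau_w$ the canonical fundamental solution \cite[\S2.3]{GGI} of
\[
 \nabla_\alpha=\partial_\alpha+w^{-1}\alpha\star_\tau,\qquad\nabla_{w\partial_w}=w\partial_w-w^{-1}\cE_\tau\star_\tau+\mu .
\]
With $\widehat\Gamma_X$ the Gamma class and $\Ch=\sum_m(2\pi\ii)^m\ch_m$, put
\[
 y(v)=(2\pi)^{-d/2}\,\Phi^\tau_w(\widehat\Gamma_X\Ch v),\qquad
 \cZ^\tau_w(v)=(2\pi)^dw^{d/2}\int_Xy(v).
\]
The map $y$ identifies $\KC$ with the space of flat sections, and by \cite[Prop.~2.10]{Ir}
\begin{equation}\label{E:pairing}
 \chi(v,v')=\big(y(v)(\tau,e^{-\pi\ii}w),\,y(v')(\tau,w)\big).
\end{equation}

\begin{thm}[{\cite[Prop.~2.5.1 and its proof]{GGI}}]\label{T:GGI}
Let $\tau_0$ be semisimple and $(\tau_0,\varphi)$ admissible. There is a unique basis $(v_j)$ of $\KC$, the \emph{asymptotic basis}, such that for some $\eta>0$ and all $\tau$ near $\tau_0$,
\begin{equation}\label{E:asymptotic}
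 e^{u_j/w}\,y(v_j)\to\Psi_j\qquad\text{as }w\to0,\quad|\arg w-\varphi|<\tfrac\pi2+\eta .
\end{equation}
At $\tau_0$, and also near $\tau_0$ if $\tau_0\in\sB$, one has
\[
 y(v_j)=\frac1w\int_{u_j+\bR_{\ge0}e^{\ii\varphi}}\hat y_j(\tau,\lambda)\,e^{-\lambda/w}\,d\lambda\qquad\text{for }|\arg w-\varphi|<\tfrac\pi2 .
\]
Here $\hat y_j$ is holomorphic along the half-line, equals $\Psi_j$ at $\lambda=u_j$, and solves $(\lambda-\cE_\tau\star_\tau)\partial_\lambda\hat y_j=-\mu\hat y_j$.
\end{thm}

We record three consequences.
\begin{enumerate}[label=(\alph*)]
\item If $\tau_0\in\sB$, the limit \eqref{E:asymptotic} is uniform for $\tau$ near $\tau_0$ and $|\arg w-\varphi|\le\pi/4$. Indeed, the equation for $\hat y_j$ has coefficients $O(1/\lambda)$. Gr\"onwall's inequality gives $\|\hat y_j(\tau,u_j+se^{\ii\varphi})-\Psi_j\|\le Cse^s$ uniformly in $\tau$, so the error is $O(|w|)$.
\item By Cauchy's theorem, the half-line can be turned to any direction $\theta$ reached without meeting a different eigenvalue. The limit \eqref{E:asymptotic} at $\tau_0$ then also holds on rays with $|\arg w-\theta|<\pi/2$.
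\item If $\Im x_i\ge\Im x_j$, then $\chi(v_i,v_j)=\delta_{ij}$. Indeed, on the ray $\arg w=\varphi+\pi/2$ the right side of \eqref{E:pairing} is $e^{(x_j-x_i)/\ii|w|}(\delta_{ij}+o(1))$.
\end{enumerate}

\begin{defn}
A basis $(v_j)$ of $\KC$ is \emph{exponential at} $q=(\tau,\varphi)$ if $e^{u_j/w}y(v_j)\to c_j\Psi_j$ along $w=te^{\ii\varphi}$ as $t\to0$, for constants $c_j\in\bC^*$. It is \emph{exponential on} a relatively compact set $W$ of such pairs if this holds uniformly on $W$. We apply these terms to exceptional collections through their classes.
\end{defn}

This involves only one ray, and puts no condition on the order of the basis. Expanding one basis in another, and using $|e^{-u_j/w}|=e^{\Re x_j/t}$ and the independence of the $\Psi_j$, gives:

\begin{lem}\label{L:lighter}
Let $v$ be exponential at $q$. A basis $v'$ is exponential at $q$ if and only if
\[
 v'_j\in\bC^*v_j+\Span\{v_i:\Re x_i<\Re x_j\}\qquad\text{for all }j.
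\]
In that case, if $v$ is exponential on $W$ and the differences $\Re(x_j-x_i)$ for the terms that occur have a positive lower bound on $W$, then $v'$ is exponential on $W$. \qed
\end{lem}

\subsection{Kapranov collections at the origin}
Let $h$ denote the hyperplane class. We use two further results.

\emph{Gamma I} (\cite[\S5]{GGI}; \cite[\S\S7--8]{GI}, \cite[\S6]{HK}). Let $X$ be $\bP^{n-1}$, or $Q^n$ with $n\ge3$, so that $c_1(X)=nh$. The non-zero eigenvalues at $\tau=0$ are the simple eigenvalues $Te^{2\pi\ii m/n}$, for some $T>0$. The flat sections $y$ at $\tau=0$ for which $e^{T/w}y$ grows at most polynomially as $w\to0^+$ are exactly the multiples of $y(\cO)$.

\emph{Quantum Satake} (\cite[\S6]{GGI}). There is an isomorphism $\bigwedge^k\HH(\bP^{n-1})\cong\HH(\Gr(k,n))$ that identifies the $k$-th exterior power of the quantum connection of $\bP^{n-1}$ at $\tau=(k-1)\pi\ii h$ with the quantum connection of $\Gr(k,n)$ at $0$. Up to non-zero constants, it sends wedges of distinct idempotents to idempotents, and
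\[
 y(\cO(\alpha_1+k-1))\wedge\dots\wedge y(\cO(\alpha_k))\longmapsto y(\mathbf S^\alpha V^\vee)\qquad\text{for all integers }\alpha_1\ge\dots\ge\alpha_k .
\]

\begin{prop}\label{P:kapranov}
For all small $\varphi>0$, there is a collection of Kapranov type on $X$ which, suitably labelled, is exponential at $(0,\varphi)$.
\end{prop}

\begin{proof}
On a product, the idempotents and the sections $y$ at $\tau=0$ are tensor products of those of the factors. Since $Q^1=\bP^1$ and $Q^2=\bP^1\times\bP^1$, it suffices to treat Grassmannians and $Q^n$ with $n\ge3$.

\emph{Line bundles.} Let $X$ be $\bP^{n-1}$ or $Q^n$. The half-line from $T$ meets no other eigenvalue in the directions $|\theta|\le\pi/2$. By Gamma I and (b), $e^{T/w}y(\cO)$ tends to a non-zero $T$-eigenvector on every ray with $|\arg w|<\pi$. Homogeneity of the quantum product \cite[\S\S2.2--2.3]{GGI} gives
\[
 y(\cO(m))(\ii bh,w)=\kappa^\mu\,y(\cO)(0,\kappa w),\qquad\log\kappa=\ii(2\pi m-b)/n,\quad b\in\bR,
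\]
and $\kappa^\mu$ sends $T$-eigenvectors at $0$ to $T/\kappa$-eigenvectors at $\ii bh$. So, at $\tau=\ii bh$, the bundle $\cO(m)$ has the required asymptotics for the eigenvalue $T/\kappa$ whenever
\begin{equation}\label{E:window}
 |\arg w+(2\pi m-b)/n|<\pi .
\end{equation}
For $\arg w=\varphi$ small and positive, this holds for $n$ consecutive integers $m$.

\emph{Grassmannians.} Take $b=(k-1)\pi$ and form the $k$-fold wedges of these $n$ line bundles on $\bP^{n-1}$. By quantum Satake, there is $m_0$ such that the bundles $\mathbf S^\alpha V^\vee$ with $m_0+n-k\ge\alpha_1\ge\dots\ge\alpha_k\ge m_0$ are exponential at $(0,\varphi)$. They are the bundles of Example~\ref{E:kapranov}(1), twisted by $\cO(m_0+n-k)$.

\emph{Quadrics.} Take $b=0$. The $n$ line bundles include $\cO$, so they are those of Example~\ref{E:kapranov}(2) for some $a$. Let $v$ be a member of the asymptotic basis at $(0,\varphi)$ with eigenvalue $0$. By (b), $y(v)$ is bounded as $w\to0$ on each ray with $-\pi/2<\arg w<\pi/2+2\pi/n$. By \eqref{E:window}, $y(\cO(m))(0,e^{-\pi\ii}w)$ tends to zero when $|\arg w-\pi+2\pi m/n|<\pi/2$. For $0\le m<n$ these two sectors meet, so $\chi(\cO(m),v)=0$ by \eqref{E:pairing}. Thus $v$ lies in the span of the spinor classes. This settles the case of odd $n$.

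For even $n$ there are two such vectors $v_\pm$, and they are orthonormal by (c). A reflection of $Q^n$ exchanges $\Sigma_+$ and $\Sigma_-$, so it cannot fix both $v_\pm$. By uniqueness of the asymptotic basis, it must exchange the two idempotents with eigenvalue $0$. After a choice of signs, it exchanges $v_+$ and $v_-$. Hence $[\Sigma_\pm]=rv_\pm+r'v_\mp$, and $0=\chi(\Sigma_+,\Sigma_-)=2rr'$. So the spinor classes are multiples of $v_+$ and $v_-$, in some order.
\end{proof}

\section{Verification of the conjecture}\label{S:proof}

We first lift $\cZ^\tau_w$ locally in $(\tau,\varphi)$. We then choose a lift that starts in the geometric region, and continue it.

\subsection{Quasi-convergent paths}
We recall the definitions of \cite{HLJR} for a path $\sigma_t$ with $t\to0$. A non-zero object $F$ is \emph{limit semistable} if $\phi^+_t(F)-\phi^-_t(F)\to0$. Put $\ell_t(F)=\log m_t(F)+\ii\pi\phi_t(F)$, where $m_t$ is the mass and $\phi_t$ is the mass-weighted average phase. The path is \emph{quasi-convergent} if two conditions hold:
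\begin{enumerate}
\item every object has a filtration with limit semistable factors whose phases decrease, with gaps of positive $\liminf$;
\item for limit semistable $F$ and $F'$, the difference $\ell=\ell_t(F)-\ell_t(F')$ is such that $\ell/(1+|\ell|)$ converges.
\end{enumerate}
Each factor of the induced decomposition is generated by a maximal class of limit semistable objects with bounded phase differences.

For admissible $q=(\tau,\varphi)\in\sB\times\bR$, write $i\prec_qj$ if $\Im x_i<\Im x_j$.

\begin{defn}
A path $\sigma_t$ with central charge $\cZ^\tau_{te^{\ii\varphi}}$ is \emph{standard over $q$} if there is a full exceptional collection $L$, ordered by $\prec_q$ and exponential at $q$, whose members are $\sigma_t$-stable for all small $t$.
\end{defn}

\begin{lem}\label{L:standard}
A standard path has the properties in Theorem~\ref{T:main}\textup{(A)}, with $\cD_{u_j}=\langle L_j\rangle$.
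\end{lem}

\begin{proof}
Since $\int_X\Psi_j\ne0$, there are constants $b_j$ with
\[
\ell_t(L_j)=x_j/t+\tfrac d2\log t+b_j+o(1).
\]
Every object has a filtration with factors $L_j[m]^{\oplus r}$, ordered by decreasing $j$ for $\prec_q$ and then by decreasing $m$. For small $t$ the phases drop by at least $1$ at each step, so this is the Harder--Narasimhan filtration. The limit semistable objects are therefore the $L_j[m]^{\oplus r}$, and all the claims follow from the formula for $\ell_t(L_j)$.
\end{proof}

\subsection{Local lifts}

\begin{defn}
A \emph{chart} is a relatively compact open ball $W\subset\sB\times\bR$, with a numbering of the eigenvalues, such that for some $\gamma>0$:
\begin{enumerate}
\item for each $i<j$, one of $\Re(x_j-x_i)>\gamma$ and $\Im(x_j-x_i)>\gamma$ holds on all of $W$;
\item some exceptional basis $(v_1,\dots,v_N)$ is exponential on $W$.
\end{enumerate}
\end{defn}

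Every point $(\tau,\varphi)\in\sB\times\bR$ lies in a chart. To see this, number the $x_j$ lexicographically by $(\Im x_j,\Re x_j)$. For small $\eta>0$ this is the order of the imaginary parts at the admissible pair $(\tau,\varphi-\eta)$. The asymptotic basis of that pair satisfies (2), by (a) and (c).

Suppose a full exceptional collection $E=(E_1,\dots,E_N)$ is exponential on a chart $W$. For small $t$ we can choose holomorphic logarithms
\begin{equation}\label{E:logs}
 z_j(\tau,w)=\log\cZ^\tau_w(E_j)=x_j/t+\tfrac d2\log t+O(1),\qquad\text{uniformly on }W.
\end{equation}
For every choice of branches, \eqref{E:separated} holds on $W\times(0,\delta)$ for some $\delta>0$. Proposition~\ref{P:type} then gives a holomorphic lift $\sigma(z(\tau,w))$ of $\cZ^\tau_w$. We call it a \emph{local lift} over $W$.

\begin{prop}\label{P:local}
Let $q$ be an admissible point of a chart $W$.
\begin{enumerate}
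\item The local lift attached to $E$ is standard over $q$, with collection $E^{\prec_q}$.
\item Every standard path over $q$ agrees, for small $t$, with a local lift over $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\prec$ for $\prec_q$. If $i<j$ and $j\prec i$, then $\Re(x_j-x_i)>\gamma$ on $W$. By \eqref{E:reorder} and Lemma~\ref{L:lighter}, $E$ is exponential on $W$ if and only if $L=E^\prec$ is, and in that case $\cZ^\tau_w(L_j)/\cZ^\tau_w(E_j)\to1$. The same holds for exceptional bases.

(1) For each $t$, choose $c$ at distance at least $1/2N$ from every $\phi_j+\bZ$. For $i\prec j$ we have $k_j-k_i\to-\infty$, so the family $L_j[k_j]$ is simple-minded for small $t$. Its central charges lie in $\bH_c$, because $\cZ^\tau_w(L_j)e^{-z_j}\to1$. The stability condition that it defines has type $z$, and so equals $\sigma(z)$. In particular, the $L_j$ are stable.

(2) Let $L$ be the collection of the standard path. Put $v'=v^\prec$, where $v$ is the basis in the definition of a chart. We show that $[L_j]\in\bC^*v'_j$, by induction on $\Re x_j$ at $q$. By Lemma~\ref{L:lighter}, $[L_j]=rv'_j+f$, where $r\neq 0$ and $f$ is a combination of those $v'_i$ already known to be proportional to $[L_i]$. Both bases are exceptional for $\prec$. So, for these $i$,
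\[
 \chi(f,v'_i)=0\ \text{ if }i\prec j,\qquad\chi(v'_i,f)=0\ \text{ if }j\prec i .
\]
Suppose $f\ne0$, and let $i\preceq i'$ be the first and last indices occurring in $f$. Then $\chi(f,v'_i)\ne0$ and $\chi(v'_{i'},f)\ne0$. This gives $i'\prec j\prec i$, a contradiction.

Hence $L$ is exponential on all of $W$, and so is the collection $E$ with $L=E^\prec$. Choose the branches in \eqref{E:logs} so that $z_j-\ell_t(L_j)\to0$ over $q$. With $c$ chosen as in (1), the given path has type $z$ for small $t$, so it equals $\sigma(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\emph{Step 1: a chart near the origin.} Choose a small $\varphi>0$ with $(0,\varphi)$ admissible. Let $K$ be the collection of Proposition~\ref{P:kapranov}, and let $v$ be the asymptotic basis at $(0,\varphi)$. Lemma~\ref{L:lighter} expresses $[K_j]$ in terms of $v_j$ and those $v_i$ with $\Re x_i<\Re x_j$.

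As the $u_j$ are coordinates, there are points $\tau_1\in\sB$ arbitrarily near $0$ such that $(\tau_1,\varphi)$ is admissible and these strict inequalities persist. By uniqueness, $v$ is also the asymptotic basis at $(\tau_1,\varphi)$. By (a) and Lemma~\ref{L:lighter}, $K$ is exponential on a small ball $W$ around $(\tau_1,\varphi)$.

Shrink $W$ and renumber so that all points of $W$ are admissible and $\Re(x_j-x_i)>\gamma>0$ on $W$ for all $i<j$. By Section~\ref{SS:reorder}, $K=E^\prec$ for a full exceptional collection $E=(E_1,\dots,E_N)$, where $\prec$ is the order of $K$. By \eqref{E:reorder}, $E$ is exponential on $W$ and $\cZ^\tau_w(K_j)/\cZ^\tau_w(E_j)\to1$ uniformly. In particular, $W$ is a chart. Here \eqref{E:separated} follows from the real parts alone. So the local lifts attached to $E$ are defined on $W\times(0,\delta)$, with $\delta$ \emph{independent of the branches}.

\smallskip
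\emph{Step 2: choice of the phases.} Put $\theta_j=\pi/3$ if $K_j=K_*$, and $\theta_j=2\pi/3$ otherwise. Keep $\varphi$ fixed, use $x=(x_j)$ as coordinates for $\tau$, and let $x^1$ correspond to $\tau_1$. For $x$ near $x^1$ and small $t$,
\[
 \arg\cZ^\tau_{te^{\ii\varphi}}(K_j)\equiv\Im x_j/t+g_j(x,t)\pmod{2\pi},
\]
where $g_j$ is continuous and bounded by a constant $C$. Take $\rho<\delta$ small, and choose $b_j\in[0,2\pi)$ congruent to $\theta_j-\Im x^1_j/\rho$ modulo $2\pi$. The map
\[
 s\longmapsto b-g(x^1+\ii\rho s,\rho)
\]
is defined on the cube $[-C-2\pi,C+2\pi]^N$ and sends it to itself. By Brouwer's theorem it has a fixed point $s$. Let $\tau_2$ correspond to $x^1+\ii\rho s$, and put $w_2=\rho e^{\ii\varphi}$. Then $\cZ^{\tau_2}_{w_2}(K_j)$ has argument exactly $\theta_j$ for every $j$. As $\rho$ is small, we can choose the branches so that $0<\Im z_j<\pi$ at $(\tau_2,w_2)$. Let $\sigma^\tau_w$ be the resulting local lift.

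\smallskip
\emph{Step 3: parts \textup{(A)} and \textup{(C)}.} Let $\cA$ be the heart generated by $K$. For $(\tau,w)$ near $(\tau_2,w_2)$, the stability condition $(\cZ^\tau_w,\cA)$ has type $z(\tau,w)$, with $c=0$ and $L=K$. It therefore equals $\sigma^\tau_w$. Since $K_*$ is a composition factor of $\cO_p$, at $(\tau_2,w_2)$ we have
\[
\phi(\cO_p)<\tfrac23=\phi(K_j)\qquad\text{for all }K_j\ne K_*.
\]
The inequalities $\phi(\cO_p)<\phi(K_j)$ persist nearby, so $\sigma^\tau_w$ is geometric there by Lemma~\ref{L:geometric}. Take a small ball $U$ around $\tau_2$, a thin sector $\sS$ around $w_2$, and a small $\epsilon$. Part (A) follows from Proposition~\ref{P:local}(1) and Lemma~\ref{L:standard}. The order $\prec_q$ is constant on $W$, so the decomposition is constant too. This proves (C).

\smallskip
\emph{Step 4: part \textup{(B)}.} Cut the given path into finitely many arcs, contained in charts $W_0=W,W_1,\dots,W_r$. Suppose a local lift over $W_{i-1}$ has been constructed. Let $W'$ be the component of $W_{i-1}\cap W_i$ containing the common endpoint of the two arcs, and choose an admissible $q\in W'$. By Proposition~\ref{P:local}, the lift is standard over $q$, and for small $t$ it agrees there with a local lift over $W_i$.

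The two lifts have the same central charge and agree at one point. They therefore agree on the connected set $W'\times(0,\delta')$, for small $\delta'$. Their collections are mutation equivalent, since both mutate to the collection of the standard path over $q$. After $r$ steps we obtain the continuous family $\sigma_{s,t}$. By Proposition~\ref{P:local}(1), it is standard over every admissible $(\tau_s,\varphi_s)$, with a collection mutation equivalent to the initial one. Lemma~\ref{L:standard} completes the proof. \qed

\end{document}
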